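\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\bS}{\mathbb S}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\tri}{\triangle}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\Tw}{\operatorname{Tw}}

\title{A short proof of Smith's embedding theorem for quiver categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smith embedded the 3-Calabi--Yau category of a marked bordered surface into the Fukaya category of a threefold defined by a quadratic differential. We give a simpler proof. The holomorphic polygons around a puncture are found explicitly, and the unknown higher products are removed by an elementary argument with winding numbers. The proof treats closed and bordered surfaces together, and also covers closed surfaces with one or two punctures.
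\end{abstract}

\maketitle

\section{Introduction}

A marked bordered surface $(\bS,\bM)$ is a compact connected oriented surface with a finite non-empty subset $\bM$ meeting every boundary circle. The interior points of $\bM$ are the punctures, and form a set $\bP$. Each ideal triangulation determines a quiver with potential, whose 3-Calabi--Yau category $\cD(\bS,\bM)$ is independent of the triangulation \cite{KY,LF1,LF4}. Smith \cite{Smith} showed that this category embeds in the Fukaya category of a threefold fibred over the surface. We give a simpler proof of his theorem.

\subsection{Surfaces and differentials}
Let $\phi$ be a meromorphic quadratic differential on a compact Riemann surface $S$, with simple zeroes, at least one pole, and no simple poles. Regard its double poles as punctures, and blow up each pole of order $c+2\geq3$ to a boundary circle with $c$ marked points. This produces a marked bordered surface $(\bS,\bM)$. Its interior is the complement $S'\subset S$ of the poles of order at least three.

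\subsection{The threefolds}
We recall the construction from \cite{Smith}. Put $N=K_S(\sum_p\lceil\operatorname{ord}(p)/2\rceil\,p)$, summing over the poles, so that $\phi$ is a section of $N^2$ which is non-zero at the punctures. Let $V$ be a rank two holomorphic bundle with $\det V=N$. The bundle $E_0=\operatorname{Sym}^2V=N\otimes\fsl(V)$ has a non-degenerate quadratic form $\det:E_0\to N^2$. At each puncture $p$, choose a plane $\Pi_p\subset(E_0)_p$ on which this form has rank one; this amounts to choosing a line in $V_p$. The sections of $E_0$ with value in $\Pi_p$ at every $p$ are the sections of a vector bundle $E$. Define
\[
Y=Y_\phi=\{w\in E|_{S'}:\det w=\phi\},\qquad \pi:Y\to S'.
\]

Away from the punctures, write $\phi=\varphi(z)\,dz^2$ and take an oriented orthonormal frame of $\fsl(V)$. Then $Y$ has equation $x\cdot x=\varphi(z)$ with $x\in\bC^3$, and carries the volume form
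\begin{equation}\label{eq:volume}
\Omega=\operatorname{Res}\frac{dz\wedge dx_1\wedge dx_2\wedge dx_3}{x\cdot x-\varphi(z)}.
\end{equation}
Near a puncture, use $dz/z$ in place of $dz$ and substitute $x_1+ix_2=zy_1$, $x_1-ix_2=y_2$. The equation becomes $zy_1y_2+x_3^2=\varphi(z)$ with $\varphi(0)\neq0$. Hence $Y$ is smooth, $\Omega$ extends without zeroes or poles, and the fibre over a puncture is a pair of disjoint planes. Choose one plane over each puncture. Let $B$ be their union and $b_0\in H^2(Y;\bZ_2)$ its dual class.

\subsection{The result}
A linear K\"ahler form on the projective bundle $\mathbf P(E\oplus\cO)$ restricts on $Y$ to
\begin{equation}\label{eq:omega}
\omega=\pi^*\sigma+dd^c\Psi,
\end{equation}
where $\sigma$ is an area form and $\Psi$ is a positive multiple of $\log(1+|w|^2)$. If $\partial\bS\neq\emptyset$, then $\sigma=dd^c\psi$ on $S'$ for a function $\psi$ tending to $+\infty$ at the deleted poles, so $\omega$ is a Stein form. In that case we replace $(\sigma,\Psi)$ by $(\sigma/2,\Psi+\pi^*\psi/2)$. Thus \eqref{eq:omega} always holds with $\Psi$ exhausting.

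Let $\cF(Y;b_0)$ be the Fukaya category, graded by $\Omega$ and twisted by $b_0$, and put $\cD\cF=H^0\Tw\cF$. For bordered surfaces this is the exact category. For closed surfaces it is the strictly unobstructed category over the Novikov field $\Lambda_\bC$, which is algebraically closed.

\begin{Theorem}\label{thm:main}
Suppose that either
\begin{enumerate}
\item $\bS$ is closed of positive genus and $k=\Lambda_\bC$; or
\item $\partial\bS\neq\emptyset$ and $k$ is algebraically closed of characteristic other than $2$.
\end{enumerate}
Then there is a $k$-linear fully faithful embedding $\cD(\bS,\bM)\hookrightarrow\cD\cF(Y_\phi;b_0)$.
\end{Theorem}

This contains \cite[Theorem 1.1]{Smith}, which assumes characteristic zero and, in the closed case, $|\bM|\geq3$. The case $|\bM|=2$ was conjectured there.

\subsection{Context}
Like Smith, we study the Lagrangian spheres over the edges of the graph dual to a triangulation. There are two difficulties in computing their $A_\infty$-algebra.

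The first is to show that the polygons around a puncture give a non-zero product. Smith counts discs on an auxiliary Lagrangian $S^1\times S^2$, compares their framings, and transfers the count to polygons using degeneration, gluing and the exact triangle for Dehn twists. We solve the Cauchy--Riemann equation on the polygon itself. In $E_0$ the solutions form a 2-sphere, and passing to $E$ cuts out the two zeroes of $x_1+ix_2$ on that sphere. This description gives the count, its regularity and its signs.

The second is that infinitely many other polygons may contribute. Smith encodes them in a potential and applies a classification theorem of Geiss, Labardini-Fragoso and Schr\"oer \cite{GLS}. That route requires cyclic symmetry, a special triangulation, and a delicate sequence of non-linear changes of variables. The classification was later extended to two punctures, and it fails for one \cite{GLM}. We use instead that the boundary of a polygon is contractible in $\bS$ and winds non-negatively around the punctures. The unwanted terms are then coboundaries for the Ginzburg differential itself, and are absorbed by solving linear equations. No cyclic structure is needed. We also avoid small resolutions, WKB triangulations and pearly trees.

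The $SU(2)$-invariant spheres, their phase functions (computed in \cite{Smith} following \cite{TY}), the constant triangles, and the fact that two sections cancel unless one twists by $b_0$, are due to Smith. Filtering polygons by their intersection with a divisor, and recording their homotopy classes, are ideas from the relative Fukaya categories of Seidel and Sheridan \cite{Quartic,Sheridan}. The calculus of paths that turn within a triangle or about a puncture appears in \cite{Ladkani,GLS}. The cocycles $\tau_i$ below correspond to the odd generator in the constructions of Christ and Haiden \cite{Christ,Haiden}. Our proof cites only general facts about Ginzburg algebras and Floer theory, and none of the lemmas of \cite{Smith,GLS}.

\subsection{Standing assumptions}
We assume (1) or (2) of Theorem \ref{thm:main}, so $\bS$ is aspherical. As in \cite{LF1}, where the quivers with potential are defined, we exclude the unpunctured monogon, digon and triangle, and the once-punctured monogon. Punctures count as points of $\bS$ when we speak of homotopies or covers. Paths are composed from left to right.

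\section{Quivers}

\subsection{Quivers with potential}\label{sec:QP}
Let $(Q,W)$ be a quiver with potential. Let $\Gamma$ be the graded path algebra, completed by length, generated by the arrows $a$ in degree $0$, reversed arrows $a^*$ in degree $-1$, and a loop $t_i$ at each vertex in degree $-2$. The Ginzburg differential is
\[
da=0,\qquad da^*=\partial_aW,\qquad dt_i=\sum_{a\text{ leaves }i}aa^*-\sum_{a\text{ enters }i}a^*a .
\]

Let $\cC^+$ have one basis vector of degree $1-|x|$ for each generator $x$. By dualizing the bar construction, continuous differentials on $\Gamma$ without constant terms correspond to non-unital $A_\infty$-structures on $\cC^+$. The coefficient of $x_1\cdots x_n$ in the differential of $x$ is, up to a Koszul sign, that of $x$ in $\mu^n(x_n,\dots,x_1)$. Continuous isomorphisms which fix the vertices and preserve the arrow ideal correspond to $A_\infty$-isomorphisms.

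Adjoining strict units to the structure defined by $d$ gives a category $\cC(Q,W)$. The category $H^0\Tw\cC(Q,W)$ is the finite-dimensional derived category of $(\Gamma,d)$. We allow $W$ to contain 2-cycles, since passing to the reduced part of $(Q,W)$ does not change this category \cite{KY}.

\subsection{Quivers from triangulated surfaces}
The \emph{arcs} of an ideal triangulation $T$ are its edges not on the boundary. A triangle is \emph{interior} if all its sides are arcs. Call $T$ \emph{admissible} if no arc is a loop contractible in $\bS$. Such a $T$ has no self-folded triangles, so every puncture has valency at least two.

Admissible triangulations exist. If $\bS$ is closed, start with a one-vertex triangulation. If $\bS$ has boundary, start with a triangulation using only the boundary marked points, unless $\bS$ is a digon or monogon. In a digon, join a puncture to both boundary points. In a monogon, join a puncture to the boundary point by two arcs enclosing a second puncture, and join the second puncture to the other two points. In every case, add the remaining punctures one at a time, joining each to the three corners of a triangle.

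Fix an admissible $T$. The quiver $Q$ has a vertex on each arc, and an arrow across each corner between two arcs, turning anticlockwise about the marked point at that corner. It has no loops. Each interior triangle $f$ contains a clockwise 3-cycle $T(f)$, and each puncture $p$ is encircled by a cycle $C(p)$. The potential is
\[
W=\sum_fT(f)-\sum_pC(p).
\]
We write $\cC(T)=\cC(Q,W)$, so that $\cD(\bS,\bM)=H^0\Tw\cC(T)$.

For an arrow $a$, let $a^\tri$ be the path for which $aa^\tri$ is a cycle $T(f)$, and $a^\circ$ the path for which $aa^\circ$ is a cycle $C(p)$. Each is zero if there is no such cycle. Then $da^*=a^\tri-a^\circ$. Write $d=d_0+d_1$, where $d_1a^*=-a^\circ$ and $d_1$ kills the other generators. Note that $d_0^2=0$.

Draw $a^*$ on $\bS$ as the reverse of $a$, and $t_i$ as a constant path. A path $u$ is \emph{homotopic} to a generator $x$ if they have the same ends and $ux^{-1}$ is contractible in $\bS$. The \emph{order} of $u$ is then the intersection number with $\bP$ of a disc bounded by $ux^{-1}$. This is well defined because $\pi_2(\bS)=0$. For example, $a^\tri$ and $a^\circ$ are homotopic to $a^*$ and have orders $0$ and $1$. Let
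\[
\Gamma_x=\{\text{possibly infinite combinations of paths homotopic to $x$, of order}\geq0\}.
\]
The map $d_0$ preserves homotopy class and order, and raises length by one. The map $d_1$ preserves homotopy class and raises order by one.

A \emph{fan} is a path in $Q$ with no subpath of the form $b^\tri$. Two consecutive arrows either form some $b^\tri$ or turn about the same end of the arc between them. So a fan turns about a single marked point. The fans form a topological basis of $H^0(\Gamma,d_0)$. Let $C_i',C_i''$ be the cycles based at the arc $i$ which turn once about its two ends, interpreted as zero for an end on the boundary.

\begin{Lemma}\label{lem:fans}
\begin{enumerate}
\item The fans homotopic to $a^*$ are the non-zero paths $a^\circ(aa^\circ)^m$, $m\geq0$. They have order $m+1$.
\item Homotopic arrows are equal.
\item The non-trivial fans homotopic to $t_i$ are the non-zero powers of $C_i'$ and $C_i''$.
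\end{enumerate}
\end{Lemma}

\begin{proof}
Lift to the universal cover, where every arc has distinct ends. A fan turns about a common end of its first and last arcs, and this gives (3). Let $a:i\to j$ turn about $x$. The fans about $x$ from $j$ to $i$ are those in (1), and $a$ is the only arrow about $x$ from $i$ to $j$.

Suppose $i$ and $j$ share their other end $y$. The third side of the triangle of $a$ is then a loop in the cover. It must be a boundary edge, so $\bS$ is a monogon with boundary point $y$. Since $i$ is the first arc in the anticlockwise order at $y$, no fan about $y$ runs from $j$ to $i$. An arrow about $y$ from $i$ to $j$ would lie opposite an arc which is a loop at $x$, so there is none.
\end{proof}

\subsection{Coboundaries}
If $i$ is a side of the triangle $f$, let $b$ and $c$ be the arrows in $f$ leaving and entering $i$. Put $\tau_{i,f}=bb^*-c^*c$, omitting a term if its arrow does not exist. The two elements $\tau_{i,f}$ at $i$ sum to $dt_i$. Choose one and call it $\tau_i$. Since $b$ and $c$ turn about different ends of $i$, we may label those ends so that
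\begin{equation}\label{eq:tau}
d_0\tau_i=0,\qquad d_1\tau_i=C_i''-C_i'.
\end{equation}

\begin{Lemma}\label{lem:zero}
Let $r\in\Gamma_{a^*}$ have degree $0$ and involve neither $a^\tri$ nor $a^\circ$. Then $r=dy$ for some $y\in\Gamma_{a^*}$ whose terms have length at least two.
\end{Lemma}

\begin{proof}
Call a path \emph{eligible} if it may occur in $r$. We replace an eligible path $u$, modulo a coboundary, by zero or by an eligible path of order one higher.

If $u$ is not a fan, write $u=vb^\tri w$. Then
\[
u=d(vb^*w)+vb^\circ w .
\]
The paths $v,w$ are not both trivial, since otherwise $b=a$ by Lemma \ref{lem:fans}(2). So $vb^*w$ has length at least two. If non-zero, $vb^\circ w$ has positive order, so it is not $a^\tri$. It is not $a^\circ$ either: otherwise $a$ and $b$ would turn about the same puncture, and $b^\circ$ would already have the length of $a^\circ$.

If $u$ is a fan, Lemma \ref{lem:fans}(1) gives $u=Cv$, where $C=a^\circ a$ and $v$ is a non-trivial fan of positive order. Let $j$ be the arc at which $u$ starts, and $\bar C$ the cycle about the other end of $j$. By \eqref{eq:tau},
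\[
u=\pm d(\tau_jv)+\bar Cv .
\]
If non-zero, $\bar Cv$ is eligible, has the same order as $u$, and is not a fan. Now apply the first case.

These replacements change lengths by a bounded amount, so they apply to infinite sums. The primitives used have non-negative order, at most one less than that of $u$. On iterating, the orders tend to infinity. Each path has a definite order, so the sum of the primitives converges to the required $y$.
\end{proof}

\begin{Lemma}\label{lem:leading}
A $d_0$-cocycle in $\Gamma_{t_i}$ of degree $-1$ and pure order $m$ has the form
\[
d_0y+\tau_i\bigl(\alpha\,(C_i')^m+\beta\,(C_i'')^m\bigr),
\]
with $\alpha,\beta\in k$ and $y\in\Gamma_{t_i}$ of order $m$.
\end{Lemma}

\begin{proof}
We may work one length at a time. A path of degree $-1$ has the form $ub^*v$, and $d_0$ sends it to the single path $ub^\tri v$ or to zero. So the cocycles are spanned by the $ub^*v$ with $b^\tri=0$, and by differences of two paths with the same image. Such a difference comes from two subpaths of the form $b^\tri$ in one path of $Q$. If they are disjoint, the difference is exact. If they overlap, it is $\pm u\tau_{j,f}v$.

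For an arrow $b:j\to l$ in a triangle $f$,
\[
\tau_{j,f}\,b+b\,\tau_{l,f}=
\begin{cases}d_0(c^*e^*)&\text{if }T(f)=bec,\\ 0&\text{if $f$ is not interior.}\end{cases}
\]
Also $\tau_{j,f}$ is cohomologous to $\pm\tau_j$. In cohomology we can therefore move each $\tau$ to the left. When $b^\tri=0$, the paths $bb^*$ and $b^*b$ are themselves of the form $\pm\tau_{j,f}$. Hence $H^{-1}(\Gamma,d_0)$ is spanned by
\begin{itemize}
\item the elements $\tau_ju$, with $u$ a fan;
\item the paths $ub^*v$, where $b^\tri=0$, $u$ is a fan not ending in $b$, and $v$ is a fan not starting with $b$.
\end{itemize}

In the second case the side opposite $b$ is a boundary edge $\varepsilon$. The fan $u$ turns about one end of $\varepsilon$ and $v$ about the other, so $ub^*v$ follows $\varepsilon$, keeping the boundary on its left. Suppose it is a contractible loop at $i$, and lift it to the universal cover. If the ends of $\varepsilon$ are distinct, they are the ends of $i$, and the loop runs clockwise around the digon bounded by $i$ and $\varepsilon$. This digon contains a puncture, since $i$ is not isotopic to $\varepsilon$. If the ends coincide, the loop runs clockwise around the monogon $\bS$, which also contains a puncture. Either way the order is negative.

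Only the elements $\tau_iu$ remain, and Lemma \ref{lem:fans}(3) finishes the proof.
\end{proof}

\begin{Lemma}\label{lem:one}
Let $\zeta\in\Gamma_{t_i}$ be a $d$-cocycle of degree $-1$ whose terms have length at least three. Then $\zeta=dy$ for some $y\in\Gamma_{t_i}$ whose terms have length at least two.
\end{Lemma}

\begin{proof}
We remove the part $\zeta_m$ of lowest order, by induction on $m$. It is a $d_0$-cocycle, so Lemma \ref{lem:leading} applies. If $m=0$, then $\zeta_0=d_0y$ with $y$ as required, because $\tau_i$ has length two. We subtract $dy$.

If $m\geq1$, the element $y$ of Lemma \ref{lem:leading} does not involve the path $t_i$, which has order zero. After subtracting $dy$ we have $\zeta_m=\tau_i(\alpha(C_i')^m+\beta(C_i'')^m)$. The part of order $m+1$ of the equation $d\zeta=0$ says that
\[
(C_i''-C_i')\bigl(\alpha(C_i')^m+\beta(C_i'')^m\bigr)\in\operatorname{im}d_0 .
\]
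No fan occurs in an element of $\operatorname{im}d_0$. Hence $\alpha(C_i')^{m+1}=\beta(C_i'')^{m+1}=0$, and $\zeta_m=0$. The sum of the successive $y$ converges as before.
\end{proof}

\subsection{Rigidity}

\begin{Theorem}\label{thm:rigid}
Let $d'$ be a continuous differential on $\Gamma$, vanishing on the trivial paths, such that
\begin{itemize}
\item[(R1)] $d'x\in\Gamma_x$ for every generator $x$;
\item[(R2)] the part of $d't_i$ of length two is $dt_i$;
\item[(R3)] each non-zero path $a^\tri$ or $a^\circ$ has non-zero coefficient in $d'a^*$.
\end{itemize}
Then there is a continuous isomorphism $(\Gamma,d')\cong(\Gamma,d)$ which fixes the vertices and preserves the arrow ideal.
\end{Theorem}

\begin{proof}
For degree reasons $d'a=0$. Since $Q$ has no loops, $d'a^*$ has no constant term and $d't_i$ has no linear term.

\emph{The coefficients in} (R3) \emph{depend only on the cycle.} Let $Z$ be $aa^\tri$ or $aa^\circ$, based at $i$ and with last arrow $c$. A contribution to the coefficient of $Z$ in $d'd't_i$ comes from a term $vb^*w$ of $d't_i$ and a term $u$ of $d'b^*$ with $vuw=Z$. Here $u$ is a proper subpath of $Z$.

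If $Z=aa^\circ$, then $u$ is a fan, so it has length one less than $Z$ by Lemma \ref{lem:fans}(1). If $Z=aa^\tri$, then (R1) forces $u$ to have order zero, so $u$ is not a fan and has length two. In both cases $vb^*w$ has length two, and by (R2) it is $aa^*$ or $c^*c$. Thus $d'd't_i=0$ equates the coefficients belonging to $a$ and to $c$.

\emph{The coefficients can be normalized.} The substitution
\[
a\mapsto s_aa,\qquad a^*\mapsto s\,s_a^{-1}a^*,\qquad t_i\mapsto s\,t_i\qquad(s,s_a\in k^*)
\]
preserves (R1)--(R3). It multiplies the coefficient of a cycle $Z$ by the character $\chi_Z=s^{-1}\prod_{a\in Z}s_a$. We claim that these characters are multiplicatively independent.

In a relation among them, the exponents of $T(f)$ and $C(p)$ must be opposite whenever they share an arrow. A cycle containing an arrow which lies on no other such cycle must have exponent zero. By connectedness, a non-trivial relation requires $\bS$ to be closed, with exponent $n\neq0$ for every $T(f)$ and $-n$ for every $C(p)$. But the number of triangles minus the number of punctures is then $4g-4+|\bP|>0$, so $s$ does not cancel. This proves the claim.

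As $k$ is algebraically closed, the $\chi_Z$ take arbitrary non-zero values simultaneously. We may therefore assume that $d'a^*-da^*$ involves neither $a^\tri$ nor $a^\circ$.

\emph{The remaining terms are coboundaries.} By Lemma \ref{lem:zero}, $d'a^*=d(a^*+y_a)$. Set
\[
\Phi(a)=a,\qquad \Phi(a^*)=a^*+y_a .
\]
Then $\Phi d'=d\Phi$ on the closed subalgebra generated by the $a$ and $a^*$. That subalgebra contains $d't_i$, so $\Phi(d't_i)-dt_i$ is a $d$-cocycle. It lies in $\Gamma_{t_i}$ by (R1), and its terms have length at least three by (R2). By Lemma \ref{lem:one} it equals $dy_i$. Put $\Phi(t_i)=t_i+y_i$. Now $\Phi$ is a chain map on all of $\Gamma$. Its linear part is the identity, so it is invertible.
\end{proof}

\section{Threefolds}

\subsection{Symplectic forms}
We first simplify $\omega$ on a compact set.

\begin{Lemma}\label{lem:form}
Let $K\subset Y$ be compact, and let $\rho=|w|^2$ for any Hermitian metric on $E$. There is a K\"ahler form $\omega'$, differing from $\omega$ by $dd^c$ of a compactly supported function, which equals $\pi^*\sigma+\epsilon\,dd^c\rho$ near $K$ for some $\epsilon>0$.
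\end{Lemma}

\begin{proof}
Take $c>1+\max_K\Psi$. On the compact set $U=\{\Psi\leq c+3\}$, choose $\epsilon$ so small that $\epsilon\rho<1$ and $\pi^*\sigma+\epsilon\,dd^c\rho>0$. This is possible because $dd^c\rho$ is positive on the fibres of $E$.

The regularized maximum of two functions is smooth, equals the maximum where they differ by at least $1$, and preserves the condition $\pi^*\sigma+dd^c(\cdot)>0$ \cite[I.5.18]{Demailly}. On $U$, replace $\Psi$ by the regularized maximum of $\Psi$ and $c+\epsilon\rho$. The new function is $c+\epsilon\rho$ near $K$, and $\Psi$ near $\partial U$.
\end{proof}

Moser's argument for the linear path from $\omega$ to $\omega'$ gives a compactly supported isotopy identifying the two forms. So replacing $\omega$ by $\omega'$ does not change $\cF(Y;b_0)$.

\subsection{The dual graph}
The number of zeroes of $\phi$ and the number of triangles of $T$ both equal $4g-4+\sum_p\operatorname{ord}(p)$. We may therefore place $T$ so that each triangle contains one zero. Let $G$ be the dual graph, with vertices at the zeroes and a smooth edge $\gamma_i$ crossing each arc $i$. Near a zero, take a coordinate with $\phi=z\,dz^2$, and let the edges leave along the rays $z^3>0$. The phase
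\[
\theta=\frac{\phi(\dot\gamma_i,\dot\gamma_i)}{|\phi(\dot\gamma_i,\dot\gamma_i)|}:G\to S^1
\]
is then continuous, and equals $1$ near the vertices.

\begin{Lemma}\label{lem:graph}
We can place $T$ so that $\theta=e^{2\pi i\alpha}$ for a continuous function $\alpha:G\to\bR$.
\end{Lemma}

\begin{proof}
Extend $G$ by legs running through the boundary edges of $T$ to the higher order poles. The complement in $S$ consists of one disc for each marked point. Foliate the disc of a puncture by circles around it. Foliate the disc of a boundary marked point by loops based at the pole, parallel to the boundary of the disc.

This gives a line field $\eta$ tangent to $G$. It has index $-\frac12$ at each zero, $1$ at each puncture, and $1+\frac c2$ at a pole of order $c+2$. These are also the indices of the horizontal foliation of $\phi$. The angle between the two line fields therefore defines a class $\kappa\in H^1(S;\bZ)$, which restricts on $G$ to the class of $\theta$.

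Drag one zero around a loop $\ell$ avoiding the other zeroes and poles. This gives a diffeomorphism $h$, which we take to be the identity near all zeroes and poles. For a closed curve $\ell'$, the isotopy from $\ell'$ to $h(\ell')$ crosses that zero $\pm\ell\cdot\ell'$ times, and crosses no other zero or pole. Each crossing changes the winding relative to the horizontal foliation by one half-turn. The winding of $h(\ell')$ relative to $h_*\eta$ is that of $\ell'$ relative to $\eta$. So replacing $T$ by $h(T)$ changes $\kappa$ by $\pm\operatorname{PD}[\ell]$, and we can arrange that $\kappa=0$.
\end{proof}

\subsection{Lagrangian spheres}
Give $V$ a Hermitian metric which is constant in a holomorphic frame near each zero. This defines a real subbundle $\fsu(V)\subset\fsl(V)$ on which $\det$ is positive definite. For each arc $i$, put
\[
L_i=\{s\otimes\xi:\ z\in\gamma_i,\ s\in N_z,\ s^2=\phi(z),\ \xi\in\fsu(V_z),\ \det\xi=1\}.
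\]
Near the critical point over a zero, $x\in\bC^3$ is a coordinate on $Y$ and $\pi(x)=x\cdot x$. The part of $L_i$ over the ray $\arg z=\vartheta$ is $e^{i\vartheta/2}\bR^3$. Each edge has distinct ends, so the $L_i$ are smooth embedded 3-spheres. They meet only at critical points, and transversely.

Give $E$ a metric which, near $G$, is the product of a metric on $N$ with the induced metric on $\fsl(V)$. Apply Lemma \ref{lem:form} with $K=\bigcup L_i$, and from now on write $\omega$ for the new form.

\begin{Lemma}\label{lem:spheres}
The $L_i$ are Lagrangian. They can be graded so that the intersection point corresponding to an arrow $i\to j$ has degree $1$ in $CF^*(L_i,L_j)$ and degree $2$ in $CF^*(L_j,L_i)$.
\end{Lemma}

\begin{proof}
Up to a constant, $d^c\rho=\operatorname{Im}\langle\nabla w,w\rangle$, where $\nabla$ is the Chern connection. This connection preserves $\fsu(V)$. On $L_i$ the form therefore reduces to a multiple of $\operatorname{Im}\langle\nabla s,s\rangle$, which is pulled back from $\gamma_i$ and so is closed. Also $\pi^*\sigma$ vanishes on $L_i$. Hence $L_i$ is Lagrangian.

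Substituting $x=\sqrt\varphi\,\xi$ in \eqref{eq:volume} gives $\Omega|_{L_i}=\pm\frac12\sqrt\phi\wedge\operatorname{vol}_{S^2}$. So $\Omega^2$ has phase $\theta\circ\pi$, and we grade every $L_i$ by $\alpha\circ\pi$. The gradings then agree at intersection points.

For Lagrangian subspaces $\Lambda$ and $e^{-i\pi c}\Lambda$ of $\bC^3$ with equal gradings and $0<c<1$, the index is $3c$ \cite[Section 11]{Seidel}. An arrow turns clockwise about the zero in its triangle, so it rotates the edge by $-2\pi/3$ and the tangent space by $e^{-i\pi/3}$. This gives degree $1$. The reverse direction has $c=2/3$ and degree $2$.
\end{proof}

\section{Floer theory}

\subsection{Fukaya category generalities}
We use the construction of \cite[Sections 8--12]{Seidel}. In the closed case polygons are weighted by $q^{\text{area}}$, where $q$ is the Novikov parameter. Perturbations of the integrable complex structure, and Hamiltonian terms, are supported in a fixed compact set.

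Let $\widetilde Y$ be the pullback of $Y$ to the universal cover of $S'$. By \eqref{eq:omega} it is exact, and the lifts of the $L_i$ are exact Lagrangians. So there are no holomorphic spheres or discs, the $L_i$ are objects of the Fukaya category, and the area of a polygon is determined by its lifted corners.

Polygons of bounded energy stay in a compact set. In the bordered case this is the maximum principle. In the closed case, take a Gromov limit in $\mathbf P(E\oplus\cO)$. Its intersection number with the divisor $H$ at infinity is zero. A component contained in $H$ is a sphere, so it lies in a fibre because $g>0$, and has positive degree on $H$. Any other component meeting $H$ also contributes positively. Hence the limit misses $H$.

We choose the perturbations to vanish near $\pi^{-1}(\bP)$. This does not obstruct transversality, since every polygon passes through a neighbourhood of the spheres. For distinct spheres we use the zero Hamiltonian. For $(L_i,L_i)$ we use a small extension of a Morse function with two critical points. The spheres are spin and disjoint from $B$, so twisting by $b_0$ multiplies the sign of a polygon $u$ by $(-1)^{u\cdot B}$ \cite[Proposition 8.1.16]{FOOO}.

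\subsection{First constraints on polygons}
Let $\cA\subset\cF(Y;b_0)$ be the full subcategory on the $L_i$, and $\cA^+$ its part of positive degree. By Lemma \ref{lem:spheres}, $\cA^+$ is the graded space $\cC^+$ of Section \ref{sec:QP}. Operations on elements of positive degree have degree at least two. So $\cA^+$ is a non-unital $A_\infty$-subcategory, and it defines a differential $d'$ on $\Gamma$.

Adjoining strict units to $\cA^+$ recovers $\cA$ up to quasi-isomorphism. To see this, take a quasi-isomorphism from $\cA$ to a strictly unital category \cite[Section 2]{Seidel}, restrict it to $\cA^+$, and extend it to the adjoined units. The result is a quasi-isomorphism, because the degree zero part of $\cA$ is spanned by cocycles representing the units.

\begin{Lemma}\label{lem:R12}
After rescaling generators, $d'$ satisfies \emph{(R1)} and \emph{(R2)}.
\end{Lemma}

\begin{proof}
Let $u$ be a polygon contributing $x_1\cdots x_n$ to $d'x$. The boundary of $\pi\circ u$ is homotopic in $S'\setminus\bP$ to $x_1\cdots x_nx^{-1}$. So $x_1\cdots x_n$ is homotopic to $x$, and its order is $u\cdot\pi^{-1}(\bP)$. Since $u$ is holomorphic near this divisor, the order is non-negative, and is zero only if $u$ misses the divisor. This proves (R1).

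The polygons of order zero define the Fukaya category of the $L_i$ in $Y\setminus\pi^{-1}(\bP)$; compactness follows from positivity of intersections. In that category $\mu^1=0$, since linear terms of $d'$ have order one by Lemma \ref{lem:fans}(1). The gradings and $\Omega$ orient the $L_i$. Poincar\'e duality \cite[Section 12]{Seidel} says that the product, followed by integration, is a non-degenerate graded symmetric pairing
\[
HF^*(L_i,L_j)\otimes HF^{3-*}(L_j,L_i)\longrightarrow k .
\]
By (R1) and Lemma \ref{lem:fans}(2), the only possible terms of length two in $d't_i$ are $aa^*$ and $a^*a$, which have order zero. Normalize the top classes to have integral one, and scale each $a^*$ to be dual to $a$. With the signs of the bar construction, symmetry of the pairing is then (R2).
\end{proof}

It remains to prove (R3). The relevant polygons lift to $\widetilde Y$, where their sides lie on distinct, pairwise transverse spheres. We will find all solutions for the integrable complex structure and zero Hamiltonian term, and check that they are regular and that there are no broken solutions. By Gromov compactness and the implicit function theorem, the counts are then the same for all sufficiently small perturbations. Only finitely many coefficients are involved, so one choice of perturbations serves for all of them.

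\subsection{Constant triangles}

\begin{Lemma}\label{lem:triangle}
If $a^\tri\neq0$, its coefficient in $d'a^*$ is non-zero.
\end{Lemma}

\begin{proof}
The three lifted corners lie at one critical point. By exactness any solution, broken or not, has the area of the constant triangle, and so is constant. The linearized operator has index zero by Lemma \ref{lem:spheres}. An element of its kernel is a decaying holomorphic map to $\bC^3$ with boundary on linear Lagrangians, so it vanishes by Stokes' theorem. There is therefore exactly one solution, and it is regular.
\end{proof}

\subsection{Nonconstant polygons}

\begin{Lemma}\label{lem:polygon}
If $a^\circ\neq0$, its coefficient in $d'a^*$ is counted by two regular polygons of equal area. Their signs are opposite for the trivial background class and equal for $b_0$. In particular the coefficient is non-zero.
\end{Lemma}

\begin{proof}
Work in the universal cover. Let $p$ be the puncture about which $a$ turns, and $F$ the closed face of the lifted graph containing $p$. No arc at $p$ is a loop, so $F$ is an embedded polygon, with $n\geq2$ sides. The spheres over its sides meet only over its corners.

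There are no broken solutions. Splitting into two polygons would require non-adjacent spheres to meet, and a strip from a point to itself has zero area. If $n=2$, a broken strip would need three points of distinct action, and there are only two intersection points.

\emph{The solutions.} If $u$ is a solution, then $\pi\circ u$ maps the boundary to $\partial F$ with degree one. By the argument principle it is a conformal equivalence onto $F$. So the solutions are the holomorphic sections over $F$ with the given boundary conditions.

Uniformize $F$ by a disc; near a corner, $\zeta=z^{3/2}$ is a local coordinate. The pair $(\fsl(V),\fsu(V))$ defines a Riemann--Hilbert problem on this disc, which is smooth because the metric is constant near the corners. It has rank three and Maslov index zero, so it has at least three independent solutions. The inner product of two solutions is holomorphic and real on the boundary, hence constant, and it is positive definite. Three orthonormal solutions thus give a holomorphic frame identifying
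\[
(\fsl(V),\fsu(V),\det)\quad\text{with}\quad(\bC^3,\bR^3,x\cdot x).
\]

Choose a square root $s$ of $\phi$ over $F$. It is a section of $N$ which vanishes only at the corners, like $\zeta^{1/3}$. We use the following observation.
\begin{quote}
$(*)$\quad If $\xi$ is a holomorphic function on $F$ minus its corners, real on the boundary, and $s\xi$ is bounded, then $\xi$ is constant.
\end{quote}
Indeed, after Schwarz reflection the singularities at the corners are $O(|\zeta|^{-1/3})$, hence removable.

By $(*)$, the solutions in the unmodified threefold $Y_0=\{\det=\phi\}\subset E_0$ are exactly
\[
u_\xi=s\,\xi,\qquad \xi\in S^2\subset\bR^3 .
\]
Such a section comes from $Y$ precisely when $u_\xi(p)\in\Pi_p$. This plane is the kernel of a null covector. The real and imaginary parts of a null covector are orthogonal and of equal length, so after rotating the frame we may take it to be $x_1+ix_2$. There are thus exactly two solutions in $Y$, given by $\xi=(0,0,\pm1)$. They have the same corners, hence the same area. They pass through different planes over $p$, so their intersection numbers with $B$ are $0$ and $1$.

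\emph{Regularity.} If $n=2$ we divide out translations in what follows. Write $\xi^\perp=T_\xi S^2$, and $\xi^\perp_\bC$ for its complexification. There is a holomorphic splitting into tangential and vertical parts,
\[
u_\xi^*TY_0=du_\xi(TF)\oplus(N\otimes\xi_\bC^\perp).
\]
It respects the boundary conditions, and extends over the corners as $\bC\xi\oplus\xi^\perp_\bC$. The first summand, together with variations of the domain, is the deformation problem of an embedded polygon with convex corners in a Riemann surface. That problem is independent of $\xi$ and has no kernel or cokernel \cite[Section 13]{Seidel}. By $(*)$, the kernel on the second summand is $s\,\xi^\perp$.

For a non-zero complex linear map $\ell:\xi_\bC^\perp\to\bC$, let $D_{\xi,\ell}$ be the linearized operator on the subsheaf of sections whose vertical part at $p$ is killed by $\ell$. When $\xi=(0,0,\pm1)$ and $\ell=x_1+ix_2$, this subsheaf is $u_\xi^*TY$, so $D_{\xi,\ell}$ is the operator we need. It has index zero by Lemma \ref{lem:spheres}. The operator for $Y_0$ therefore has index two, and since its kernel has dimension two it is surjective. For all $(\xi,\ell)$ we obtain an exact sequence
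\begin{equation}\label{eq:sequence}
0\to\ker D_{\xi,\ell}\to T_\xi S^2\xrightarrow{\ \ell\ }\bC\to\operatorname{coker}D_{\xi,\ell}\to0 .
\end{equation}
The function $x_1+ix_2$ on $S^2$ vanishes transversely at both poles, so both solutions are regular.

\emph{Signs.} The pairs $(\xi,\ell)$ form a connected space. The operators $D_{\xi,\ell}$ vary continuously, with boundary conditions along the same spheres and with the same corners. The spin structures, with fixed orientations at the corners, therefore orient $\det D_{\xi,\ell}$ continuously \cite[Section 11]{Seidel}. These are the orientations used for the untwisted count.

The sequence \eqref{eq:sequence} gives a second continuous orientation, from those of $S^2$ and $\bC$. By connectedness the two differ by a constant sign. Now $x_1+ix_2$ preserves orientation at one pole of $S^2$ and reverses it at the other. So the two solutions have opposite untwisted signs, and the factor $(-1)^{u\cdot B}$ makes their signs equal. Their total contribution is twice a unit of $k$.
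\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:R12}, \ref{lem:triangle} and \ref{lem:polygon}, the differential $d'$ satisfies (R1)--(R3). Theorem \ref{thm:rigid} identifies it with the Ginzburg differential. Dualizing and adjoining units gives a quasi-isomorphism $\cC(T)\simeq\cA$. A cohomologically full and faithful $A_\infty$-functor remains so on twisted complexes \cite[Section 3]{Seidel}. Hence
\[
\cD(\bS,\bM)=H^0\Tw\cC(T)\simeq H^0\Tw\cA\hookrightarrow\cD\cF(Y_\phi;b_0).\qedhere
\]
\end{proof}

\end{document}
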